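\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reach}{\rightsquigarrow}

\begin{document}

\title[Generic Convergence without Monotonicity]{Generic Convergence and Finiteness of Attractors for Non-Monotone Hamilton--Jacobi Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the large-time behavior of
\[
\partial_tu+H(x,Du,u)=c
\]
on a closed manifold, with no monotonicity in $u$. Let $H$ be continuous, coercive in the gradient and Lipschitz in $u$. We prove that, for all but countably many $c$, every bounded solution converges uniformly to a stable stationary solution, unless its initial datum lies on a countable union of Lipschitz hypersurfaces. No convexity is needed.

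For Tonelli Hamiltonians in dimension at most three, and for reversible ones in any dimension, we prove a Sard theorem: for almost every $c$, the averages of $\partial_uH$ against the ergodic Mather measures of all stationary solutions in a bounded set stay away from zero. It follows that a bounded set contains only finitely many stable solutions, and that typical bounded solutions converge to one of them exponentially fast.

We finally show that exceptional values of $c$ do occur. For an explicit analytic Tonelli equation with a sign-changing discount, a whole ball of initial data produces bounded solutions that do not converge.
\end{abstract}

\maketitle

\section{Introduction}

The question addressed in this paper is which solutions of
\begin{equation}\label{E}\tag{E$_c$}
H\big(x,Dv(x),v(x)\big)=c\quad\text{in}\quad M
\end{equation}
are selected, as $t\to+\infty$, by the evolution equation
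\begin{equation}\label{HJ}\tag{HJ$_c$}
\partial_tu+H(x,Du,u)=c\quad\text{in}\quad (0,+\infty)\times M,\qquad u(0,\cdot)=\varphi,
\end{equation}
when $H$ is not monotone in its last variable. The manifold $M$ is closed, connected and Riemannian, and we call $c$ the \emph{level}. Solutions are understood in the viscosity sense. We write $T^c_t\varphi=u(t,\cdot)$.

Without monotonicity, \eqref{E} may have many solutions, and bounded solutions of \eqref{HJ} may oscillate forever at every level; see Section \ref{ex1}. So one can only hope for a description of typical solutions. We give such a description. At all but countably many levels, typical bounded solutions converge. In the Tonelli case, in low dimension and at almost every level, they converge exponentially fast to one of locally finitely many attractors. At an exceptional level, convergence can fail on an open set of data.

\subsection*{History of the problem}

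Suppose first that $H$ does not depend on $u$. Bounded solutions then exist only at the critical level. For Tonelli Hamiltonians they all converge, by Fathi's theorem \cite{Fa}; see \cite{NR,BS,DS} for other proofs and related results. Convergence persists when $H$ is non-decreasing in $u$ \cite{SWY}. The variational and Aubry--Mather theories of $u$-dependent Hamiltonians were developed in \cite{WWY1,WWY2,WWY3}.

Beyond the non-decreasing case, the known results concern special structures or the neighborhood of a given solution. For Hamiltonians decreasing in $u$ on the circle, time-periodic solutions were found in \cite{WYZ}. For the sign-changing discount $a(x)u+H(x,Du)$, Ni and Wang \cite{NW} described the basin of the maximal solution when a strict subsolution exists; see also \cite{JYZ}. Criteria for the local stability of a stationary solution, based on the sign of $\partial_uH$ along minimizing orbits, appear in \cite{XYZ,RWY}.

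The same sign governs the vanishing discount problem of \cite{DFIZ}. In \cite{CFZZ,DNYZ}, the average of $\partial_uH$ is assumed positive against all Mather measures. Ni, Yan and Zavidovique \cite{NYZ} allow both signs for the equation $\lambda a(x)u+H(x,Du)=c_0$, assuming that it has strict subsolutions and that the Mather quotient is small. Their selection theorem rests on the large-time result of \cite{NW}: the solution they study attracts nearby data, and this forces its Mather measures to have the good sign.

\subsection*{Motivation of this paper}

The argument of \cite{NYZ} suggests that the evolution is what singles out the relevant solutions of a non-monotone equation. Two questions follow. Does a typical solution of a general equation \eqref{HJ} converge? If so, how many limits are there, and is the averaged monotonicity assumed in \cite{CFZZ,DNYZ} automatically true for them?

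For uniformly parabolic equations, the first question is answered by the generic convergence theory of Hirsch and others \cite{Hi,Po,ST}. That theory needs a strong maximum principle, which fails for \eqref{HJ} because of the finite speed of propagation. Theorem \ref{thm3} below shows that its conclusion can fail too. The second question is the analogue, for the semigroup $T^c_t$, of Palis' conjecture on the finitude of attractors \cite{Pa}.

We answer both by comparing different levels. Raising the level by $\sigma$ pays for a dilation of time of order $\sigma$, and this replaces the strong maximum principle. Lowering the level by $\sigma$ opens a gap of height $\sqrt\sigma$ around each degenerate orbit. There is not enough room in $M\times\R$ for such gaps to occur at a set of levels of positive measure.

Several ingredients have well-known ancestors. Dilations of time are used in \cite{Fa,BS}. The final counting argument for Theorem \ref{thm1} follows \cite{Hi}, and discarding countably many values of a monotone parameter is familiar from the theory of control sets \cite{CK}. Degeneracy is detected by a bounded solution of a linearized equation, as in \cite{SS}. The dimension count follows the work on the Mather quotient in \cite{Ma,FFR}, and Lemma \ref{ferry} is an anisotropic version of the lemma of Ferry \cite{Fe} used in \cite{FFR}.

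\subsection*{Statement of the main results}

Let $H:T^*M\times\R\to\R$ be continuous and satisfy:
\begin{itemize}
\item[(H1)] {\bf Lipschitz continuity:} $|H(x,p,u)-H(x,p,u')|\leqslant\Theta|u-u'|$ for some constant $\Theta>0$.
\item[(H2)] {\bf Coercivity:} $H(x,p,0)\to+\infty$ as $\|p\|_x\to+\infty$, uniformly in $x$.
\end{itemize}
We denote by $\|\cdot\|$ the norm of $C(M)$, and write $\varphi<\psi$ when the inequality holds at every point.

A solution $v$ of \eqref{E} is \emph{stable} if $\sup_{t\geqslant0}\|T^c_t\varphi-v\|\to0$ as $\varphi\to v$. It is \emph{exponentially stable} if there are $C,\nu>0$ such that $\|T^c_t\varphi-v\|\leqslant Ce^{-\nu t}\|\varphi-v\|$ for all $t\geqslant0$ and all $\varphi$ near $v$.

A subset of $C(M)$ is \emph{unordered} if it contains no pair $\varphi<\psi$. Fix $x_0\in M$. If $\varphi(x_0)=\psi(x_0)=0$ and both $\varphi+k$ and $\psi+l$ belong to an unordered set, then $|k-l|\leqslant\|\varphi-\psi\|$. So an unordered set lies in a Lipschitz graph over a hyperplane. We call a set \emph{thin} if it is a countable union of unordered sets. A thin set is meager, and meets every line $\varphi+\R$ in a countable set.

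\begin{thm}\label{thm1}
Assume {\rm(H1)} and {\rm(H2)}. For all but countably many $c\in\R$, there is a thin set $\mathcal X_c\subset C(M)$ with the following property. If $\varphi\notin\mathcal X_c$ and $\sup_{t\geqslant0}\|T^c_t\varphi\|<+\infty$, then $T^c_t\varphi$ converges uniformly, as $t\to+\infty$, to a stable solution of \eqref{E}.
\end{thm}

For the second result we also assume:
\begin{itemize}
\item[(H3)] {\bf Tonelli conditions:} $H$ is $C^3$, $\partial^2_{pp}H$ is positive definite, and $H(x,p,0)/\|p\|_x\to+\infty$ as $\|p\|_x\to+\infty$, uniformly in $x$.
\item[($\diamond$)] One of the following holds:
\begin{itemize}
\item[(1)] $\dim M\leqslant2$;
\item[(2)] $\dim M=3$ and $H$ is $C^4$;
\item[(3)] $H(x,p,u)=H(x,-p,u)$ and $H$ is $C^{\dim M+1}$.
\end{itemize}
\end{itemize}
Each solution $v$ of \eqref{E} carries Mather measures $\mu$. We denote by $\Lambda(\mu)$ the average of $\partial_uH$ against $\mu$; see \eqref{Lambda}. For the Hamiltonian $a(x)u+H(x,p)$, it equals $\int a\,d\mu$.

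\begin{thm}\label{thm2}
Assume {\rm(H1)--(H3)} and {\rm($\diamond$)}. For Lebesgue almost every $c\in\R$, the following hold.
\begin{itemize}
\item[(i)] For every $R>0$ there is $\alpha>0$ such that $|\Lambda(\mu)|\geqslant\alpha$ for every ergodic Mather measure $\mu$ of every solution $v$ of \eqref{E} with $\|v\|\leqslant R$.
\item[(ii)] A solution of \eqref{E} is stable if and only if $\Lambda(\mu)>0$ for all its Mather measures, and it is then exponentially stable. Each bounded subset of $C(M)$ contains finitely many stable solutions.
\item[(iii)] For $\varphi$ in an open dense subset of $C(M)$ with thin complement, $T^c_t\varphi$ either converges exponentially fast to a stable solution, or diverges uniformly to $+\infty$ or to $-\infty$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor1}
Assume in addition that $H(x,0,u)\to\pm\infty$ uniformly as $u\to\pm\infty$. Then, for almost every $c$, equation \eqref{E} has finitely many stable solutions. They are exponentially stable, and the union of their basins is open and dense in $C(M)$, with thin complement.
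\end{cor}

The corollary applies, for instance, to $\partial_tu+\frac12\|Du\|_x^2+f(x,u)=c$ in any dimension, for every smooth $f$ with $\partial_uf$ bounded and $f\to\pm\infty$ as $u\to\pm\infty$.

Since Fathi's theorem holds at the critical level itself, one might expect strict convexity to remove the exceptional levels from Theorem \ref{thm1}. It does not.

\begin{thm}\label{thm3}
On $M=(\R/2\pi\mathbb Z)^3$, let $W(x)=(\sin x_1,-\cos x_1\sin x_2,1)$. There is a nonempty open set of initial data in $C(M)$ for which the solution of
\begin{equation}\label{cex}
\partial_tu+\tfrac12|Du|^2+W(x)\cdot Du-(1-\cos x_2)^3+4(\cos x_1)\,u=0
\end{equation}
is bounded and has no uniform limit as $t\to+\infty$.
\end{thm}

\begin{rem}
Equation \eqref{cex} is the evolution equation of a problem of the type studied in \cite{NYZ}, with $\lambda a(x)=4\cos x_1$ and $c_0=0$. So the large-time result used there has no counterpart, even for generic data, once the strict subsolution hypothesis is dropped.
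\end{rem}

\begin{rem}
Condition ($\diamond$) is used only to prove Theorem \ref{thm2}\,(i). We do not know whether Theorem \ref{thm2} holds for smooth non-reversible Hamiltonians in dimension four or more.
\end{rem}

\section{Preliminaries}\label{pre}

\subsection*{Viscosity solutions and the solution semigroup}

The following facts are standard; see \cite{Ba}. Coercivity replaces the usual structure condition in $x$ in the comparison principle.

\begin{prop}\label{basic}
Assume {\rm(H1)} and {\rm(H2)}.
\begin{itemize}
\item[(i)] For $\varphi\in C(M)$, \eqref{HJ} has a unique continuous solution. It lies above every continuous subsolution, and below every continuous supersolution, whose initial value is respectively below or above $\varphi$. The semigroup $T^c_t$ preserves order, and $\|T^c_t\varphi-T^c_t\psi\|\leqslant e^{\Theta t}\|\varphi-\psi\|$.
\item[(ii)] If $c<c'$, then $T^{c'}_t\varphi\geqslant T^c_t\varphi+(c'-c)(1-e^{-\Theta t})/\Theta$.
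\item[(iii)] For each $R$, the upper semicontinuous subsolutions $v$ of \eqref{E} with $|c|\leqslant R$ and $|v|\leqslant R$ are equi-Lipschitz.
\end{itemize}
\end{prop}

Item (ii) follows from (i), because its right-hand side is a subsolution at level $c'$.

\subsection*{Trajectories and calibrated curves}

In the rest of this section we also assume (H3). The Lagrangian
\[
L(x,\xi,u)=\sup_{p\in T_x^*M}\big(\langle p,\xi\rangle-H(x,p,u)\big)
\]
is as regular as $H$, and $|\partial_uL|\leqslant\Theta$. A \emph{trajectory of level $c$} is a pair $(\gamma,z)$, where $\gamma$ is a Lipschitz curve in $M$ and the \emph{height} $z$ solves
\[
\dot z=L(\gamma,\dot\gamma,z)+c.
\]

\begin{prop}\cite{WWY1,WWY2}\label{var}
Let $u(t,\cdot)=T^c_t\varphi$.
\begin{itemize}
\item[(i)] For every Lipschitz curve $\gamma$ and $0\leqslant t_1<t_2$,
\[
u\big(t_2,\gamma(t_2)\big)-u\big(t_1,\gamma(t_1)\big)\leqslant\int_{t_1}^{t_2}\Big[L\big(\gamma,\dot\gamma,u(s,\gamma(s))\big)+c\Big]\,ds.
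\]
We call $\gamma$ \emph{calibrated} by $u$ if equality always holds along it.
\item[(ii)] For all $t>0$ and $x\in M$, there is a calibrated curve $\gamma:[0,t]\to M$ with $\gamma(t)=x$.
\item[(iii)] If $\gamma$ is calibrated, $z(s)=u(s,\gamma(s))$ and $p=\partial_\xi L(\gamma,\dot\gamma,z)$, then
\begin{equation}\label{contact}
\dot\gamma=\partial_pH,\qquad \dot p=-\partial_xH-(\partial_uH)\,p,\qquad \dot z=\langle p,\partial_pH\rangle-H+c.
\end{equation}
\end{itemize}
\end{prop}

By (i) and Gronwall's lemma, a trajectory of level $c$ that starts on or above the graph of $u$ stays on or above it. This applies in particular to stationary solutions.

\begin{lem}\label{comp}
Let $|c|\leqslant R$ and $|u|\leqslant R$. Curves calibrated by $u$ on an interval of length at least $1$ have velocity and acceleration bounded in terms of $R$.
\end{lem}

\begin{proof}
On each unit interval $\int L\leqslant3R$, so the speed is bounded at some time of the interval. By \eqref{contact}, $E=H-c$ satisfies $\dot E=-(\partial_uH)E$. Hence $E$, and then $p$, are bounded on the whole interval. We conclude with \eqref{contact}.
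\end{proof}

So if solutions converge uniformly, their calibrated curves have subsequences that converge in $C^1_{\rm loc}$, and the limits are calibrated by the limit solution.

\subsection*{Mather measures}

Let $v$ solve \eqref{E}. The points $(\gamma(0),\dot\gamma(0))$, where $\gamma:\R\to M$ is calibrated by $v$, form a compact subset $\mathcal I_v$ of $TM$. Translation in time defines a flow on $\mathcal I_v$, by \eqref{contact}. The \emph{Mather measures of $v$} are its invariant probability measures; compare \cite{WWY3}. We set
\begin{equation}\label{Lambda}
a_v(x,\xi):=-\partial_uL\big(x,\xi,v(x)\big),\qquad \Lambda(\mu):=\int_{TM}a_v\,d\mu.
\end{equation}
Under the Legendre transform, $a_v$ is equal to $\partial_uH$.

\begin{lem}\label{emp}
Let $t_j\to+\infty$, and let $\gamma_j:[0,t_j]\to M$ be calibrated by solutions $u_j$ of level $c$ with $\sup_{t\leqslant t_j}\|u_j(t,\cdot)-v\|\to0$. Then, along a subsequence, $\frac1{t_j}\int_0^{t_j}a_v(\gamma_j,\dot\gamma_j)\,ds\to\Lambda(\mu)$ for some Mather measure $\mu$ of $v$.
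\end{lem}

\begin{proof}
Let $\mu$ be a weak limit of the time averages along $(\gamma_j,\dot\gamma_j)$. Each point of its support is a limit of points $(\gamma_j,\dot\gamma_j)(s_j)$ with $s_j\to+\infty$ and $t_j-s_j\to+\infty$. It belongs to $\mathcal I_v$ by Lemma \ref{comp}. All the curves lift to orbits of \eqref{contact}, so $\mu$ is invariant by the Krylov--Bogolyubov argument.
\end{proof}

\begin{lem}\label{diff}
Let $u$ and $\tilde u$ be solutions of level $c$, and let $\gamma:[0,t]\to M$, $t\geqslant1$, be calibrated by $u$. Set $d(s)=(\tilde u-u)(s,\gamma(s))$. Then
\[
d(t)\leqslant d(0)\exp\Big(-\int_0^tb(s)\,ds\Big)
\]
for a function $b$ such that $|b-a_v(\gamma,\dot\gamma)|\leqslant C(|u-v|+|\tilde u-v|)$ along $\gamma$. The constant $C$ depends only on a bound for $c$, $u$, $\tilde u$ and $v$.
\end{lem}

\begin{proof}
Take $b=-\int_0^1\partial_uL(\gamma,\dot\gamma,u+\theta d)\,d\theta$. Proposition \ref{var}\,(i) gives $\dot d\leqslant-bd$ in the sense of distributions. The estimate on $b$ follows from Lemma \ref{comp}.
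\end{proof}

\section{Proof of Theorem \ref{thm1}}

Only (H1) and (H2) are assumed in this section. A bounded solution need not be equicontinuous in this generality, and we use no compactness of the orbits.

The key step is that a solution at a higher level eventually lies above the whole oscillation of the solution at a lower level.

\begin{lem}\label{key}
Assume that $u(t,\cdot)=T^c_t\varphi$ is bounded, and let $c'>c$. There are $K,s_0>0$ such that, for every $s\geqslant s_0$, there is a $K$-Lipschitz function $\zeta$ on $M$ with
\[
T^c_s\varphi\leqslant\zeta\leqslant T^{c'}_t\varphi\qquad\text{for all }t\geqslant s.
\]
\end{lem}

\begin{proof}
Let $|u|\leqslant R$.

\medskip

{\bf Step 1.} By (H1) and (H2), there is $m>0$ with $c-H(x,p,r)\leqslant m$ whenever $|r|\leqslant R$. Set $\eta=(c'-c)/m$ and let $\theta\in[0,\eta]$. In the viscosity sense, $\tilde u(t,x)=u((1+\theta)t,x)$ satisfies
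\[
\partial_t\tilde u+H(x,D\tilde u,\tilde u)=c+\theta\big(c-H(x,D\tilde u,\tilde u)\big)\leqslant c'.
\]
Since $\tilde u(0,\cdot)=\varphi$, the comparison principle gives
\begin{equation}\label{window}
u(t',\cdot)\leqslant T^{c'}_t\varphi\qquad\text{whenever }t\leqslant t'\leqslant(1+\eta)t.
\end{equation}

\medskip

{\bf Step 2.} Set $\delta=(c'-c)/(1+\Theta)$, $\ell=(2R+2)/\delta$ and $I_j=[s-j\ell,s+j\ell]$. Choose $C^1$ functions $\rho_j\geqslant0$ such that $\rho_j=0$ on $I_j$, $|\rho_j'|\leqslant\delta$, and $\rho_j>2R$ outside $I_{j+1}$. As long as $I_{j+1}\subset(0,+\infty)$, define
\[
\zeta_j(x):=\max_{t\geqslant0}\big(u(t,x)-\rho_j(t)\big).
\]
The maximum is attained in $I_{j+1}$, and $|\zeta_j|\leqslant R$. Moreover,
\begin{equation}\label{order}
u(s,\cdot)\leqslant\zeta_j\leqslant\max_{t\in I_{j+1}}u(t,\cdot)\leqslant\zeta_{j+1}.
\end{equation}
Let $\phi\in C^1(M)$ touch $\zeta_j$ from above at $x$, and let $t^*$ realize $\zeta_j(x)$. Then $u-\rho_j-\phi$ has a local maximum at $(t^*,x)$. Hence
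\begin{equation}\label{almost}
H\big(x,D\phi(x),\zeta_j(x)\big)\leqslant c+\delta+\Theta\big(u(t^*,x)-\zeta_j(x)\big).
\end{equation}
The last bracket is at most $2R$. By Proposition \ref{basic}\,(iii), the functions $\zeta_j$ are $K$-Lipschitz, with $K$ independent of $j$ and $s$.

\medskip

{\bf Step 3.} There is $\kappa>0$ such that every nonnegative $2K$-Lipschitz function with maximum larger than $\delta$ has integral at least $\kappa$. Fix an integer $J>2R\,{\rm vol}(M)/\kappa$. Take $s_0$ so large that, for $s\geqslant s_0$,
\[
I_{J+1}\subset(0,+\infty)\quad\text{and}\quad I_J\subset[t_0,(1+\eta)t_0],\qquad\text{where }t_0=s-J\ell.
\]
Since $-R\leqslant\zeta_0\leqslant\dots\leqslant\zeta_J\leqslant R$, some $j<J$ satisfies $\|\zeta_{j+1}-\zeta_j\|\leqslant\delta$. By \eqref{order} and \eqref{almost}, $\zeta:=\zeta_j$ is then a stationary subsolution at level $c'$. By \eqref{window} and \eqref{order}, we have $u(s,\cdot)\leqslant\zeta\leqslant T^{c'}_{t_0}\varphi$. The comparison principle gives $\zeta\leqslant T^{c'}_t\varphi$ for all $t\geqslant t_0$.
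\end{proof}

We call a solution $v$ of \eqref{E} \emph{trapped} if, for every $\eps>0$, there are a subsolution $v_-$ and a supersolution $v_+$ of \eqref{E} with
\[
v-\eps<v_-<v<v_+<v+\eps.
\]
A trapped solution is stable, since $\{v_-\leqslant\varphi\leqslant v_+\}$ is a neighborhood of $v$ that is invariant under $T^c_t$.

\begin{lem}\label{onedatum}
For each $\varphi\in C(M)$ there is a countable set $\mathcal E_\varphi\subset\R$ such that, if $c\notin\mathcal E_\varphi$ and $T^c_t\varphi$ is bounded, then $T^c_t\varphi$ converges uniformly to a trapped solution of \eqref{E}.
\end{lem}

\begin{proof}
The levels at which the solution is bounded form an interval $\mathcal J$. For $c\in\mathcal J$, let $\overline V^c(x)$ and $\underline V^c(x)$ be the upper and lower limits of $T^c_t\varphi(y)$ as $t\to+\infty$ and $y\to x$. By the stability of subsolutions, $\overline V^c$ is a subsolution of \eqref{E}. So it is Lipschitz, uniformly for $c$ in compact subsets of $\mathcal J$. It is also non-decreasing in $c$.

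We claim that
\begin{equation}\label{sep}
\overline V^c\leqslant\underline V^{c'}\qquad\text{for }c<c'\text{ in }\mathcal J.
\end{equation}
Indeed, Lemma \ref{key} gives $T^{c'}_t\varphi(y)\geqslant T^c_s\varphi(y')-K\,{\rm dist}(y,y')$ for $t\geqslant s\geqslant s_0$. Take the lower limit in $(t,y)$, and then the upper limit in $(s,y')$.

Let $\mathcal E_\varphi$ consist of the endpoints of $\mathcal J$ and the discontinuities of the monotone function $c\mapsto\int_M\overline V^c$. Let $c\in\mathcal J\setminus\mathcal E_\varphi$. By monotonicity and the Lipschitz bound, $\overline V^{c'}\to\overline V^c$ uniformly as $c'\to c$. Then \eqref{sep} gives $\underline V^c=\overline V^c$. Thus $T^c_t\varphi$ converges uniformly, and its limit $v^c$ solves \eqref{E}.

Finally, let $c_-<c<c_+$ be levels in $\mathcal J\setminus\mathcal E_\varphi$ close to $c$. The solutions $v^{c_\pm}$ are close to $v^c$, and $v^{c_-}<v^c<v^{c_+}$ by Proposition \ref{basic}\,(ii). Hence $v^c$ is trapped.
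\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\mathcal D$ be a countable dense subset of $C(M)$, and fix $c\notin\bigcup_{\chi\in\mathcal D}\mathcal E_\chi$. Let $\mathcal B$ be the set of data with bounded solution. A function lying between two elements of $\mathcal B$ belongs to $\mathcal B$. For $\chi\in\mathcal D\cap\mathcal B$, let $v_\chi$ be the limit given by Lemma \ref{onedatum}.

The elements of $\mathcal B$ with no element of $\mathcal B$ strictly above them form an unordered set. So do those with no element of $\mathcal B$ strictly below them. Let $\varphi\in\mathcal B$ be outside these two sets. Choose $\chi_j^\pm\in\mathcal D$ with
\[
\frac1{j+1}<\pm(\chi_j^\pm-\varphi)<\frac1j.
\]
These functions belong to $\mathcal B$ for large $j$. The two sequences $v_{\chi_j^\pm}$ are monotone, bounded and equi-Lipschitz. They converge uniformly to solutions $v^-_\varphi\leqslant v^+_\varphi$ of \eqref{E}.

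If $\varphi<\psi$, then $v^+_\varphi\leqslant v^-_\psi$. Therefore, for each rational $q$, the set
\[
\Big\{\varphi\ \Big|\ \int_Mv^-_\varphi<q<\int_Mv^+_\varphi\Big\}
\]
is unordered. Let $\mathcal X_c$ be the union of all the unordered sets just described.

If $\varphi\in\mathcal B\setminus\mathcal X_c$, then $v^-_\varphi=v^+_\varphi=:v$. Since $T^c_t\chi^-_j\leqslant T^c_t\varphi\leqslant T^c_t\chi^+_j$, we get $T^c_t\varphi\to v$ uniformly. The solution $v$ lies between the trapped solutions $v_{\chi_j^\pm}$, which tend to $v$. So it is trapped, hence stable.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We now assume (H1)--(H3). We first show that a failure of (i) produces a degenerate calibrated curve. We then prove that such curves at different levels repel each other, and deduce that their levels form a null set. Items (ii) and (iii) come last.

\subsection*{Neutral curves}

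A calibrated curve $\gamma:\R\to M$ is \emph{recurrent} if $(\gamma,\dot\gamma)(t_k)\to(\gamma,\dot\gamma)(0)$ for some $t_k\to+\infty$.

\begin{defn}\label{neutral}
Let $v$ solve \eqref{E} and let $N\geqslant\max\{1,|c|,\|v\|\}$. A curve $\gamma:\R\to M$ calibrated by $v$ is \emph{$N$-neutral at level $c$} if:
\begin{itemize}
\item[(a)] $e(t):=\exp\big(-\int_0^ta_v(\gamma,\dot\gamma)\,ds\big)\leqslant N$ for all $t\in\R$;
\item[(b)] there are solutions $v_j\to v$ of \eqref{E}, and recurrent curves $\gamma_j$ calibrated by $v_j$, such that $\gamma_j\to\gamma$ in $C^1_{\rm loc}$.
\end{itemize}
\end{defn}

A time translate of a neutral curve is neutral, with a larger $N$.

\begin{lem}\label{exist}
If Theorem \ref{thm2}\,{\rm(i)} fails at level $c$, then there is a neutral curve at level $c$.
\end{lem}

\begin{proof}
There are uniformly bounded solutions $v_j$ with ergodic Mather measures $\mu_j$ such that $|\Lambda(\mu_j)|<1/j$. By the theorems of Birkhoff and Poincar\'e, there is a recurrent curve $\gamma_j$ calibrated by $v_j$ such that
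\[
A_j(t):=\int_0^ta_{v_j}(\gamma_j,\dot\gamma_j)\,ds\quad\text{satisfies}\quad\frac{A_j(t)}t\to\Lambda(\mu_j)\quad\text{as }t\to\pm\infty.
\]
So $A_j(t)+|t|/j$ attains its minimum on $\R$. After moving the origin of time to a minimum point, we have $A_j(t)\geqslant-|t|/j$ for all $t$. By Proposition \ref{basic}\,(iii) and Lemma \ref{comp}, a subsequence of $(v_j,\gamma_j)$ converges. The limit satisfies $e\leqslant1$.
\end{proof}

For points of $M\times\R$, we write $(y,\zeta)\reach_c(y',\zeta')$ if some trajectory of level $c$ goes from $(y,\zeta)$ to a point $(y',\zeta'')$ with $\zeta''\leqslant\zeta'$. By comparison for scalar differential equations, this relation is transitive. It remains true if we lower $\zeta$, lower $c$, or raise $\zeta'$. By Proposition \ref{var}\,(i), every solution $v$ of \eqref{E} satisfies
\begin{equation}\label{dom}
v(y)\leqslant\zeta\ \text{ and }\ (y,\zeta)\reach_c(y',\zeta')\quad\Longrightarrow\quad v(y')\leqslant\zeta'.
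\end{equation}

\begin{lem}\label{chain}
Let $\gamma$ be neutral at level $c$, and set $X(t)=\big(\gamma(t),v(\gamma(t))\big)$. Then $X(t_1)\reach_{c-\sigma}X(t_2)$ for all $t_1,t_2\in\R$ and all $\sigma>0$.
\end{lem}

\begin{proof}
The trajectory of level $c-\sigma$ that follows $\gamma$ from $X(t)$ for a unit of time ends strictly below $X(t+1)$. Perturbing $\gamma$ slightly in $C^1$, we get $Y\reach_{c-\sigma}Y'$ for all $Y$ near $X(t)$ and all $Y'$ near $X(t+1)$. We use this for $t=t_1$ and for $t=t_2-1$.

Let $X_j=(\gamma_j,v_j\circ\gamma_j)$, with the notation of Definition \ref{neutral}\,(b). For large $j$, the point $X_j(t_1+1)$ is near $X(t_1+1)$. By recurrence, $X_j(t')$ is near $X(t_2-1)$ for some $t'>t_1+1$. Hence
\[
X(t_1)\reach_{c-\sigma}X_j(t_1+1)\reach_{c-\sigma}X_j(t')\reach_{c-\sigma}X(t_2).\qedhere
\]
\end{proof}

\subsection*{The gap around a neutral curve}

Fix finitely many smooth charts onto the ball $B_{10}\subset\R^{\dim M}$, such that the preimages of $B_1$ cover $M$. We work in one of them. In this subsection, constants depend only on $H$, the charts and $N$.

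Let $\gamma$ be $N$-neutral at level $c$, with $x=\gamma(0)\in B_1$ and $z=v(x)$. By Lemma \ref{comp}, there is a constant $\tau\in(0,1]$ with $\gamma([-\tau,\tau])\subset B_2$. For $|h|\leqslant3$, set
\[
\gamma_h(s)=\gamma(s)+(1-|s|/\tau)h,\qquad|s|\leqslant\tau.
\]
Among the trajectories of level $c$ along $\gamma_h$, let $Z^-(h)$ be the height at time $0$ of the one that starts at $X(-\tau)$. Let $Z^+(h)$ be the height at time $0$ of the one that ends at $X(\tau)$.

The functions $Z^\pm$ are uniformly bounded in $C^2$. By Proposition \ref{var}\,(i),
\[
Z^+(h)\leqslant v(x+h)\leqslant Z^-(h),
\]
with equality at $h=0$. So $Z^+$ and $Z^-$ have the same differential $p$ at $0$. We obtain $|p|\leqslant C$ and
\begin{equation}\label{parab}
|Z^\pm(h)-z-p\cdot h|\leqslant C|h|^2,\qquad|v(x+h)-z-p\cdot h|\leqslant C|h|^2.
\end{equation}
We call $(x,z,p)$ the \emph{jet} of $\gamma$.

\begin{lem}\label{gap}
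There is $\kappa>0$ with the following property. Let $0<\sigma\leqslant2N$, and let $w$ be any solution at level $c-\sigma$. Then, for one of the two choices of sign,
\[
\pm\big(w(x+h)-z-p\cdot h\big)\geqslant\kappa\sqrt\sigma-C|h|^2\qquad\text{for all }|h|\leqslant3.
\]
\end{lem}

\begin{proof}
{\bf Step 1.} Consider a trajectory of level $c-\sigma$ along $\gamma$, and write its height as $v(\gamma(t))+e(t)\delta(t)$. Since $\dot e=-a_ve$, Taylor's formula gives
\[
\dot\delta\leqslant\frac{Ce^2\delta^2-\sigma}{e}\qquad\text{whenever }|e\delta|\leqslant1.
\]
Let $b=\kappa_0\sqrt\sigma$, with $\kappa_0$ so small that $Nb\leqslant1$ and $CN^2b^2\leqslant\sigma/2$. Since $e\leqslant N$, we get $\dot\delta\leqslant-\sigma/(2N)$ whenever $|\delta|\leqslant b$. Put $T=4Nb/\sigma$. It follows that, for every $t\in\R$,
\begin{equation}\label{descent}
\delta(t)\leqslant b\quad\Longrightarrow\quad\delta(t+T)\leqslant-b.
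\end{equation}

\medskip

{\bf Step 2.} Let $\beta=e^{-2\Theta}b$ and $|h|,|h'|\leqslant3$. We claim that
\begin{equation}\label{loop}
\big(x+h,Z^+(h)+\beta\big)\reach_{c-\sigma}\big(x+h',Z^-(h')-\beta\big).
\end{equation}
We move at level $c-\sigma$ throughout. On a time interval of length at most $1$, differences of heights change by a factor between $e^{-\Theta}$ and $e^\Theta$, and so does $e(t)$.

First follow $\gamma_h$ on $[0,\tau]$. We reach $\gamma(\tau)$ with $\delta(\tau)\leqslant b$. Next follow $\gamma$. By \eqref{descent}, we arrive below $X(\tau+T)$. By Lemma \ref{chain}, we can go from there to a point on or below $X(-\tau-T)$. Following $\gamma$ again, we reach $\gamma(-\tau)$ with $\delta(-\tau)\leqslant-b$, by \eqref{descent}. Finally follow $\gamma_{h'}$ on $[-\tau,0]$. The final height is at most $Z^-(h')-\beta$. This proves \eqref{loop}.

\medskip

{\bf Step 3.} By \eqref{dom} and \eqref{loop}, either $w(x+h)>Z^+(h)+\beta$ for all $h$, or $w(x+h')\leqslant Z^-(h')-\beta$ for all $h'$. We conclude with \eqref{parab}.
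\end{proof}

\begin{lem}\label{holder}
There is $K>0$ such that the jets $(x,z,p)$ and $(x',z',p')$ of two $N$-neutral curves at levels $c\neq c'$, with $x,x'\in B_1$, satisfy
\[
|c-c'|^{1/2}+|p-p'|^2\leqslant K\Big(|z'-z-p\cdot(x'-x)|+|x'-x|^2\Big).
\]
\end{lem}

\begin{proof}
Assume first that $c<c'$, and set $\Delta=z+p\cdot(x'-x)-z'$. Apply Lemma \ref{gap} to the curve at level $c'$, taking for $w$ the solution $v$ that calibrates the curve at level $c$. Using \eqref{parab} for $v$, we get, for one choice of sign and all $|h|\leqslant1$,
\[
\kappa\sqrt{c'-c}\leqslant\pm\big(\Delta+(p-p')\cdot h\big)+C|h|^2+C|x'-x|^2.
\]
Take $h=\mp\eps(p-p')$, where $\eps>0$ is a small constant. Then
\[
\kappa\sqrt{c'-c}+\frac\eps2|p-p'|^2\leqslant|\Delta|+C|x'-x|^2.
\]
Replacing $p$ by $p'$ in $\Delta$ changes it by at most $\frac\eps4|p-p'|^2+\frac1\eps|x'-x|^2$. This gives the inequality for $c>c'$ as well.
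\end{proof}

\subsection*{A Sard-type lemma}

In the plane, Lemma \ref{holder} puts levels at distance $r^2$ in disjoint regions of volume $r^2$. This is the borderline case, and it needs a density argument.

\begin{lem}\label{ferry}
Let $\Sigma\subset\R$, and let $(x_c,z_c,p_c)_{c\in\Sigma}$ be a bounded family in $\R^2\times\R\times\R^2$. Set $X_c=(x_c,z_c)$ and
\[
D_c(y,\zeta)=|\zeta-z_c-p_c\cdot(y-x_c)|+|y-x_c|^2.
\]
Assume that
\begin{equation}\label{hyp}
|c-c'|^{1/2}+|p_c-p_{c'}|^2\leqslant KD_c(X_{c'})\qquad\text{for all }c,c'\in\Sigma.
\end{equation}
Then $\Sigma$ has Lebesgue measure zero.
\end{lem}

\begin{proof}
Constants depend only on $K$ and on the bound for the family. The set $U_c(r)=\{D_c<r\}\subset\R^3$ is open and has volume $\pi r^2$.

\medskip

{\bf Step 1.} Suppose that $U_c(r)$ meets $U_{c'}(r)$, and let $D=D_c(X_{c'})$. Comparing $D_c$ and $D_{c'}$ at a common point, we get
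\[
D\leqslant6r+|p_c-p_{c'}|\sqrt r\leqslant6r+\sqrt{KDr}.
\]
Therefore
\begin{equation}\label{engulf}
D_c(X_{c'})\leqslant C_1r\qquad\text{and}\qquad|c-c'|\leqslant Cr^2.
\end{equation}

Fix an integer $m\geqslant2$ and $r\in(0,1)$. For $Y\in\R^3$, let $S_c(Y)$ be the translate of $U_c(r/m^2)$ with center $Y$. If $D_c(Y)\leqslant C_1r$, then $S_c(Y)\subset U_c(C_2r)$, where $C_2=2C_1+3$. We call $c$ \emph{full} if every such set $S_c(Y)$ contains a point $X_{c'}$ with $c'\in\Sigma$.

\medskip

{\bf Step 2: levels that are not full.} Let $F$ be the closure of $\{X_c\}_{c\in\Sigma}$. All the sets $U_c(C_2r)$ lie in the $C\sqrt r$-neighborhood $F_r$ of $F$, and ${\rm vol}(F_r\setminus F)\to0$ as $r\to0$.

Choose a maximal family of levels $c_i$ that are not full and whose sets $U_{c_i}(C_2r)$ are disjoint. Each of these sets contains a subset of $F_r\setminus F$ of volume $\pi r^2/m^4$. So the family has at most $m^4{\rm vol}(F_r\setminus F)/(\pi r^2)$ elements. By maximality and \eqref{engulf}, applied with $C_2r$, every level that is not full is within $Cr^2$ of some $c_i$. These levels therefore have outer measure at most $Cm^4\,{\rm vol}(F_r\setminus F)$.

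\medskip

{\bf Step 3: full levels.} Choose a maximal family of full levels whose sets $U_c(r)$ are disjoint. It has at most $Cr^{-2}$ elements. By \eqref{engulf}, every full level $c'$ satisfies $D_c(X_{c'})\leqslant C_1r$ for some $c$ in the family.

Set $Y_j=X_c+\frac jm(X_{c'}-X_c)$. Since $D_c$ is convex, $D_c(Y_j)\leqslant C_1r$. As $c$ is full, there are levels $c_0=c,c_1,\dots,c_m=c'$ with $X_{c_j}\in S_c(Y_j)$. Write $(x_j,z_j,p_j)$ for the corresponding triples. Then
\[
|x_{j+1}-x_j|\leqslant\frac{C\sqrt r}m,\qquad|z_{j+1}-z_j-p_c\cdot(x_{j+1}-x_j)|\leqslant\frac{Cr}m.
\]
Also $|p_j-p_c|\leqslant C\sqrt r$ by \eqref{hyp}, because $X_{c_j}\in U_c(C_2r)$. Hence $D_{c_j}(X_{c_{j+1}})\leqslant Cr/m$, and \eqref{hyp} gives $|c_{j+1}-c_j|\leqslant Cr^2/m^2$. Summing over $j$, we find $|c'-c|\leqslant Cr^2/m$. So the full levels have outer measure at most $C/m$.

\medskip

We conclude by letting $r\to0$, and then $m\to+\infty$.
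\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}\,{\rm(i)}]
By Lemma \ref{exist}, it suffices to show that the levels of neutral curves form a null set.

Let $\dim M\leqslant2$. Fix $N\in\N$ and a chart. Let $\Sigma$ be the set of levels that carry an $N$-neutral curve with $\gamma(0)\in B_1$, and choose one such curve for each level. By Lemmas \ref{holder} and \ref{ferry}, $\Sigma$ is null. In dimension one, we view $\R$ as a subspace of $\R^2$. Countably many such sets $\Sigma$ cover all the levels under consideration.

In any dimension, let $\gamma\equiv x$ be a constant neutral curve and $z=v(x)$. Calibration gives $L(x,0,z)=-c$. Since $e$ is bounded on $\R$, we have $\partial_uL(x,0,z)=0$. The equation for $\dot p$ in \eqref{contact} then gives $\partial_xL(x,0,z)=0$. So $-c$ is a critical value of the function $(y,\zeta)\mapsto L(y,0,\zeta)$ on $M\times\R$. In cases (2) and (3) of ($\diamond$), this function is $C^{\dim M+1}$, and these levels form a null set by Sard's theorem.

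In case (2), a nonconstant neutral curve meets a plane $\{x_i=q\}$, with $q$ rational, inside the ball $B_1$ of some chart. After a time translation, it does so at time $0$. Fix the chart, the plane and $N\in\N$. The inequality of Lemma \ref{holder} remains true when $p$ and $p'$ are restricted to the plane. So Lemma \ref{ferry} applies as before, and there are countably many choices.

In case (3), we have $L(y,\xi,\zeta)>L(y,0,\zeta)$ for $\xi\neq0$. Proposition \ref{var}\,(i), applied to constant curves, gives $L(y,0,v(y))+c\geqslant0$. Hence $v$ is non-decreasing along its calibrated curves, and increases whenever they move. Recurrent calibrated curves are therefore constant, and so are neutral curves.
\end{proof}

\subsection*{Stable solutions}

The next lemma does not use ($\diamond$). Items (i) and (ii) are local criteria of the kind found in \cite{XYZ,RWY} and \cite[Lemma 3.9]{NYZ}. We include the short proofs.

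\begin{lem}\label{stable}
Let $v$ solve \eqref{E}.
\begin{itemize}
\item[(i)] If $v$ is stable, then $\Lambda(\mu)\geqslant0$ for all its ergodic Mather measures.
\item[(ii)] If $\Lambda(\mu)>0$ for all its Mather measures, then $v$ is exponentially stable.
\item[(iii)] Let $w$ be another solution, with $\|w-v\|=\max(w-v)>0$ and $\|v\|,\|w\|\leqslant R$. Then $v$ has a Mather measure with $\Lambda(\mu)\leqslant C\|w-v\|$, where $C$ depends only on $c$ and $R$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\eta\in(0,1)$, and choose $\eps>0$ such that $\tilde u=T^c_t(v-\eps)$ stays within $\eta$ of $v$. Let $\gamma$ be calibrated by $v$ and typical for $\mu$. Lemma \ref{diff} gives $-\eta\leqslant-\eps\exp(-\int_0^tb)$ for all $t\geqslant1$. So $\int_0^tb$ is bounded from below, and $\Lambda(\mu)\geqslant-C\eta$. Let $\eta\to0$.

(ii) By Proposition \ref{basic}\,(i), it suffices to find $j\in\N$ such that $\|T^c_j\varphi-v\|\leqslant\frac12\|\varphi-v\|$ for all $\varphi$ near $v$. Otherwise, there are $\varphi_j$ with
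\[
\|\varphi_j-v\|\leqslant\frac{e^{-\Theta j}}j,\qquad\|T^c_j\varphi_j-v\|>\frac12\|\varphi_j-v\|.
\]
The solution $u_j=T^c_t\varphi_j$ stays within $1/j$ of $v$ on $[0,j]$. Let $x_j$ realize $\|u_j(j,\cdot)-v\|$. Let $\gamma_j:[0,j]\to M$ end at $x_j$ and be calibrated by whichever of $u_j$ and $v$ is smaller at $(j,x_j)$. Lemma \ref{diff} gives $\int_0^jb<\log2$, with $|b-a_v|\leqslant C/j$. By Lemma \ref{emp}, $v$ has a Mather measure with $\Lambda(\mu)\leqslant0$, a contradiction.

(iii) Let $\gamma_j:[0,j]\to M$ be calibrated by $v$ and end at a maximum point of $w-v$. Lemma \ref{diff} gives $\int_0^jb\leqslant0$, with $|b-a_v|\leqslant C\|w-v\|$. We conclude with Lemma \ref{emp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}\,{\rm(ii)}]
Let $c$ satisfy Theorem \ref{thm2}\,(i), and let $v$ be stable with $\|v\|\leqslant R$. By Lemma \ref{stable}\,(i), its ergodic Mather measures satisfy $\Lambda\geqslant\alpha$. By ergodic decomposition, all its Mather measures do. Together with Lemma \ref{stable}\,(ii), this proves the first assertion.

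By Lemma \ref{stable}\,(iii), two distinct stable solutions of norm at most $R$ are at distance at least $\alpha/C$. They all lie in a compact subset of $C(M)$, by Proposition \ref{basic}\,(iii). So there are finitely many of them.
\end{proof}

\begin{lem}\label{diverge}
Each solution of \eqref{HJ} is bounded, or diverges uniformly to $+\infty$, or diverges uniformly to $-\infty$. The data of each of the last two types form an open set.
\end{lem}

\begin{proof}
Along minimizing geodesics run in unit time, trajectories satisfy $\dot z\leqslant C+\Theta|z|$. By Proposition \ref{var}\,(i),
\begin{equation}\label{harnack}
\max_Mu(t+1,\cdot)\leqslant\Psi\big(\min_Mu(t,\cdot)\big),
\end{equation}
where the time-one map $\Psi$ of $\dot z=C+\Theta|z|$ is an increasing homeomorphism of $\R$. So if $u$ is unbounded, then $u(t_j,\cdot)$ tends uniformly to $-\infty$ or to $+\infty$ along some sequence $t_j$.

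Consider the first case; the second is symmetric. The set $\{s\mid T^c_s\varphi\leqslant\varphi\}$ contains an interval and is closed under addition. So it contains a half-line $[s_0,+\infty)$. Hence $u(t,\cdot)\leqslant u(t_j,\cdot)$ for $t\geqslant t_j+s_0$, and $u\to-\infty$ uniformly. If $T^c_s\varphi<\varphi$, then $T^c_s\psi<\varphi$ for all $\psi$ near $\varphi$. The solutions starting from these $\psi$ also diverge to $-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}\,{\rm(iii)} and of Corollary \ref{cor1}]
Let $c$ satisfy Theorem \ref{thm1} and Theorem \ref{thm2}\,(i). Consider the data whose solution diverges uniformly or converges to a stable solution. They form an open set, by Theorem \ref{thm2}\,(ii) and Lemma \ref{diverge}, and the convergence is exponential. The complement of this set lies in $\mathcal X_c$. So it is thin, and has empty interior.

Under the assumption of Corollary \ref{cor1}, large positive constants are supersolutions and large negative constants are subsolutions. So all solutions of \eqref{HJ} are bounded. A solution $v$ of \eqref{E} satisfies $H(x,0,v)\leqslant c$ at its maximum points and $H(x,0,v)\geqslant c$ at its minimum points. Hence the solutions of \eqref{E} form a bounded set, and Theorem \ref{thm2} applies.
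\end{proof}

\section{Examples}

The first example shows that initial data must be excluded in Theorems \ref{thm1} and \ref{thm2}. The second shows that levels must be excluded too.

\subsection{Example 1}\label{ex1}

On $\R/\mathbb Z$, consider
\[
\partial_tu+\partial_xu+\tfrac12(\partial_xu)^2-u=c.
\]
For every $c$, the function $u(t,x)=\frac12{\rm dist}(x,t)^2-c$ is locally a minimum of classical solutions. Since the Hamiltonian is convex, it is a viscosity solution. It is time-periodic and not stationary. Solutions of this kind are studied in \cite{WYZ}.

\subsection{Example 2: proof of Theorem \ref{thm3}}\label{ex2}

Set $q=1-\cos x_2\in[0,2]$. The Lagrangian of \eqref{cex} is
\[
L(x,\xi,z)=\tfrac12|\xi-W(x)|^2+q^3-4(\cos x_1)\,z.
\]
Heights are contracted near the circle $\{x_1=x_2=0\}$ and expanded near the circle $\{x_1=\pi,\ x_2=0\}$. Some orbits of $W$ spend an arbitrarily long time near the first circle, and then the same time near the second. Along them, the initial datum is transmitted almost unchanged after any delay, while $x_3$ keeps rotating.

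\medskip

{\bf Step 1: a rotating subsolution.} Let
\[
w(t,x)=\tfrac1{10}\,q^2f,\qquad f=2+\cos(x_3-t)\in[1,3].
\]
We have $\partial_tw+\partial_{x_3}w=0$ and $\sin^2x_2=q(2-q)$. Therefore
\begin{align*}
\partial_tw+W\cdot Dw+4(\cos x_1)\,w&=\tfrac2{10}(\cos x_1)\,q^3f\leqslant\tfrac{60}{100}q^3,\\
\tfrac12|Dw|^2&\leqslant\tfrac1{200}\big(4q^3(2-q)f^2+q^4\big)\leqslant\tfrac{37}{100}q^3.
\end{align*}
So $w$ is a subsolution of \eqref{cex}. Define $\bar x_2\in(0,\pi)$ by $\tan(\bar x_2/2)=1/10$, and let $\bar q=1-\cos\bar x_2=2/101$. Consider the open set of data such that
\[
w(0,\cdot)<\varphi<w(0,\cdot)+\tfrac1{20}\bar q^{\,2}.
\]
For these data, $u\geqslant w\geqslant0$. At the point $\bar x=(\pi,\bar x_2,0)$, this gives
\begin{equation}\label{low}
u(t,\bar x)\geqslant\tfrac3{10}\bar q^{\,2}\qquad\text{for }t\in2\pi\N.
\end{equation}

\medskip

{\bf Step 2: boundedness.} Along the orbit $s\mapsto(0,0,s)$ of $W$, trajectories satisfy $\dot z=-4z$. Hence $\min_Mu(t,\cdot)\leqslant\|\varphi\|$ for all $t$. By \eqref{harnack}, $u$ is bounded.

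\medskip

{\bf Step 3: the delayed datum.} For $T>0$, define $x:[-T,T]\to M$, with $x_1,x_2\in(0,\pi)$, by
\[
\cos x_1(s)=-\tanh s,\qquad\tan\frac{x_2(s)}2=\rho(s):=\frac{\cosh s}{10\cosh T},\qquad x_3(s)=\pi+T+s.
\]
This is an orbit of $W$, and $x_2(\pm T)=\bar x_2$. Let $z$ be the height of the trajectory along it with $z(-T)=\varphi(x(-T))$. Then $\dot z=q^3+4(\tanh s)z$ and $\dot\rho=(\tanh s)\rho$. Since $q\leqslant2\rho^2$,
\[
\frac d{ds}\frac z{\rho^4}=\frac{q^3}{\rho^4}\leqslant8\rho^2,\qquad\int_{-T}^T\rho^2\,ds=\frac{T+\sinh T\cosh T}{100\cosh^2T}\leqslant\frac2{100}.
\]
As $\rho(\pm T)=1/10$, we obtain
\[
z(T)\leqslant z(-T)+16\cdot10^{-6}\leqslant z(-T)+\tfrac1{20}\bar q^{\,2}.
\]
Moreover, $w(0,x(-T))=\frac1{10}\bar q^{\,2}$, so $z(-T)\leqslant\frac3{20}\bar q^{\,2}$. By Proposition \ref{var}\,(i),
\begin{equation}\label{up}
u\big(2T,x(T)\big)\leqslant z(T)\leqslant\tfrac2{10}\bar q^{\,2}.
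\end{equation}
When $2T\to+\infty$ in $\pi+2\pi\N$, the point $x(T)$ tends to $\bar x$. By \eqref{low} and \eqref{up}, $u(t,\cdot)$ has no uniform limit. \qed

\end{document}
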